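\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\title{Sharp ABP estimates and higher integrability of\\
Green's functions with weak $L_d$ drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

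\begin{document}
\maketitle

\begin{abstract}
We study Aleksandrov's maximum principle for $a^{ij}D_{ij}u+b^iD_iu=f$
with measurable $I\le a\le KI$ and with $b$ in weak $L_d$. We find the
critical integrability exponent of $f$ as a function of $d$, $K$ and the
weak norm of $b$, for all values of the norm for which the maximum
principle holds. For $b\in L_d$ and every $p<d$ above the drift-free
threshold, we show that the best constant is comparable to
$\exp(c\|b\|_{L_d}^d)$, and we compute $c$. The main tool is a contact set
argument governed by the mean width of the sublevel sets.
\end{abstract}

\section{Introduction}

Fix an integer $d\ge2$ and a number $K\ge1$. In a bounded domain
$\Omega\subset\bR^d$ consider
\[
\cL u=a^{ij}D_{ij}u+b^iD_iu,
\]
where the coefficients are measurable and the symmetric matrix
$a=[a^{ij}]$ satisfies
\begin{equation}\label{ell}
|\xi|^2\le a^{ij}(x)\xi_i\xi_j\le K|\xi|^2,\qquad x,\xi\in\bR^d.
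\end{equation}
Every uniformly elliptic operator has this form after division by its lower
ellipticity constant. We ask for which $p$, and with which constant $N$,
\begin{equation}\label{abp}
\sup_\Omega u\le\sup_{\partial\Omega}u
+N\diam(\Omega)^{2-d/p}\|(\cL u)_-\|_{L_p(\Omega)}
\end{equation}
holds for all $u\in W^2_{p,\mathrm{loc}}(\Omega)\cap C(\overline\Omega)$.
By duality this is a question about the integrability of Green's functions.

For $p=d$ and $b\in L_d$, \eqref{abp} is the Aleksandrov--Bakel'man--Pucci
(ABP) estimate; see \cite{Al} and \cite[Chapter~9]{GT}. Fabes and Stroock
\cite{FS} reached some $p<d$ when $b=0$. Cabr\'e \cite{Ca} admitted bounded
drifts, and Fok \cite{Fo} drifts in $L_{d+\eps}$. The critical case
$b\in L_d$ is due to Krylov \cite{Kr}, and Jung and Woo \cite{JW} gave an
analytic proof of it. In \cite{Kr,JW} both the exponent and the constant
depend on $\|b\|_{L_d}$ in an unspecified way. Dong and Krylov \cite{DK}
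went beyond $L_d$ by assuming that a Morrey norm of $b$ is sufficiently
small. This covers weak $L_d$ drifts of sufficiently small norm.

For $b=0$ the critical exponent is now known. Astala, Iwaniec and Martin
\cite{AIM} found it in the plane. Chen, Trudinger and Wang \cite{CTW} and
Hung and Wu \cite{HW} proved Pucci's conjecture \cite{Pu}, which concerns a
trace normalization of $a$, in all dimensions. The paper \cite{CTW} also
finds the critical exponent for the class \eqref{ell}, and notes that its
estimates extend to the subcritical drifts $b\in L_{2p}$.

We solve the corresponding problem for critical drifts.
Theorem~\ref{main} gives the critical exponent for drifts of prescribed
weak $L_d$ norm, up to the value of the norm at which the maximum principle
breaks down. Theorem~\ref{const} returns to the setting of \cite{Kr,JW} and
determines the best constant in \eqref{abp} up to a factor independent
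of $b$.

\subsection{Mean width approach}

Aleksandrov treats an $L_d$ drift by touching the graph of $u$ with planes
and integrating $|y|^{-d}$ over the set of their slopes $y$. We touch with
concave functions of one variable instead, and prescribe their concavity by
the mean width of the sublevel sets of $u$. Urysohn's inequality then
yields a sharp bound for the growth of a solution across an annulus
(Proposition~\ref{key}). Mean width was used in another way by Salani
\cite{Sal}, to rearrange solutions in convex domains. For equations in
divergence form, which include the case $K=1$, the classical tool for sharp
bounds is Schwarz symmetrization; see, for instance, \cite{TV}.

The growth bound involves $\int|b|^d$, which may be infinite for a weak
$L_d$ drift. We show that, in an annulus with inner radius $r$, the values
of $|b|$ far above $1/r$ can be discarded. The reason is that at each scale
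there are only boundedly many places where the drift is not small. We
enclose them in a sparse family of balls and build a corrector with a deep
well around each ball, so that no contact occurs there. Outside these balls
the drift is a small perturbation in the sense of \cite{DK}.

The results are stated in Section~\ref{sec2}. The correctors are
constructed in Section~\ref{sec3}. Section~\ref{sec4} contains the growth
bounds, the proofs of the theorems and the extremal examples.

\section*{Notation}

We write $B_r(x)$ for open balls, $B_r=B_r(0)$ and $\omega_d=|B_1|$. The
ball concentric with $B$ and $k$ times as large is $kB$. Functions given on
a subset of $\bR^d$ are extended by zero unless we say otherwise, and
$\|\cdot\|_p$ is the norm of $L_p(\bR^d)$. We set
\[
\av{g}_{s,B}=\Big(\fint_B|g|^s\Big)^{1/s},\qquad
[g]_{s,\mu}=\sup_{x\in\bR^d,\ \rho>0}\rho^\mu\av{g}_{s,B_\rho(x)},
\]
\[
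g^\#(\rho)=\inf\{t\ge0:|\{|g|>t\}|\le\omega_d\rho^d\},\qquad
\|g\|_{d,\infty}=\sup_{\rho>0}\rho\,g^\#(\rho).
\]
Thus $1/|x|$ has weak $L_d$ norm one. Pucci's minimal operator is
$\cP(X)=\min\{\tr(aX):I\le a\le KI\}$; it is superadditive. The positive
constants $N$ and $c$ may change from line to line.

We call $\cL$ \emph{smooth} if $a-I$ and $b$ belong to
$C_c^\infty(\bR^d)$. For such $\cL$, a smooth bounded domain $\Omega$ and a
bounded $f$, we denote by $G_\Omega f$ the strong solution of $\cL w=-f$ in
$\Omega$ with $w=0$ on $\partial\Omega$. For $f\ge0$ it increases with $f$
and with $\Omega$.

\section{Preliminaries and main results}\label{sec2}

Let $p_0=p_0(d,K)$ be the infimum of those $p>d/2$ for which \eqref{abp}
holds, with $N=N(d,K,p)$, whenever $b=0$. By H\"older's inequality it then
holds for every $p>p_0$. Pucci's radial examples and \cite{FS} give
\begin{equation}\label{p0}
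\max\Big\{\frac d2,\ \frac{dK}{K+d-1}\Big\}\le p_0<d .
\end{equation}
Our proofs use nothing else about $p_0$, but its value is known. It is
$2K/(K+1)$ for $d=2$ \cite{AIM}. For $d\ge3$, by \cite[Theorem~1.2]{CTW}
and the examples there, it is the largest of $d/2$ and the numbers
$\kappa_{l,m}$, $1\le m<l\le d$. Here $\kappa_{l,m}$ is the least
eigenvalue of the tridiagonal $m\times m$ matrix whose row
$j=0,\dots,m-1$ has the entries $(-jz,\ l-j+jz,\ j-l)/(1+z)$ in the columns
$j-1,j,j+1$, with $z=(l-m)/(mK)$.

For $S,M\ge0$ we write $b\in\cD(S,M)$ if
\begin{equation}\label{class}
\int_r^Rb^\#(\rho)^d\rho^{d-1}\,d\rho\le S^d\log\frac Rr+M
\qquad\text{for all }0<r<R.
\end{equation}
This class is invariant under translations and under
$b(x)\mapsto rb(rx)$. It contains every $b$ with $\|b\|_{d,\infty}\le S$.
Conversely, taking $R=2r$ shows that $\|b\|_{d,\infty}\le N(d,S,M)$ on
$\cD(S,M)$.

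Put
\[
S_-=\frac{d(K-1)}{K^{d/(d-1)}-1},\qquad S_+=K^{1/(d-1)}S_-,
\]
with $S_\pm=d-1$ if $K=1$. Let $n$ be the continuous function on $[0,d]$
given by
\begin{equation}\label{n}
n(S)=\begin{cases}
1+(d-1-S)/K,&0\le S\le S_-,\\
\text{an affine function of }S^d,&S_-\le S\le S_+,\\
d-S,&S_+\le S\le d.
\end{cases}
\end{equation}
It decreases from $1+(d-1)/K$ to $0$.

\begin{theorem}\label{main}
Let $0\le S<d$, $M\ge0$, $d/2<p<\infty$, and
\[
p_*=\max\{p_0,\ d/n(S)\}.
\]
\begin{enumerate}
\item[(i)] If $p>p_*$, there is $N=N(d,K,p,S,M)$ such that, for every
bounded domain $\Omega$, every $b\in\cD(S,M)$ and every
$u\in W^2_{p,\mathrm{loc}}(\Omega)\cap C(\overline\Omega)$,
\begin{equation}\label{vol}
\sup_\Omega u\le\sup_{\partial\Omega}u
+N|\Omega|^{2/d-1/p}\|(\cL u)_-\|_{L_p(\Omega)}.
\end{equation}
\item[(ii)] If $p<p_0$ or $p\le d/n(S)$, there is no such constant, even
for bounded drifts with $\|b\|_{d,\infty}\le S$.
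\end{enumerate}
\end{theorem}

The restriction $S<d$ is necessary. As observed in \cite{DK}, the function
$u=1-|x|^2$ solves $\Delta u-d|x|^{-2}x\cdot Du=0$ and vanishes on
$\partial B_1$.

\begin{corollary}\label{green}
In the setting of Theorem~\ref{main}(i), suppose that $\cL$ has a Green's
function $G_\Omega(x,y)$, in the sense that for $f\in C_c^\infty(\Omega)$
the function $u=\int G_\Omega(\cdot,y)f(y)\,dy$ lies in
$W^2_{p,\mathrm{loc}}(\Omega)\cap C(\overline\Omega)$, solves $\cL u=-f$
and vanishes on $\partial\Omega$. Then
\[
\sup_{x\in\Omega}\|G_\Omega(x,\cdot)\|_{L_{p/(p-1)}(\Omega)}
\le N|\Omega|^{2/d-1/p}.
\]
\end{corollary}

This follows from \eqref{vol} by duality.

\begin{remark}[Lorentz drifts]
For $d\le q<\infty$ and $S>0$ we have
$(\rho b^\#)^d\le S^d+S^{d-q}(\rho b^\#)^q$. Hence a drift of any size in
the Lorentz space $L_{d,q}$ belongs to $\cD(S,M)$ for every $S>0$ and a
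suitable $M$. Since $d/n(0)\le p_0$, estimate \eqref{vol} holds for all
$p>p_0$, with $N$ depending on $b$ only through its $L_{d,q}$ norm.
\end{remark}

\begin{remark}[The plane]
For $d=2$ we have $p_*=2/n(S)$, and
\[
n(S)=\frac{K+2}{K+1}-\frac{K+1}{4K}S^2\qquad\text{for }
\frac2{K+1}\le S\le\frac{2K}{K+1}.
\]
So the classical estimate, with $p=2$, holds for $\|b\|_{2,\infty}\le S$
exactly when $S<2\sqrt K/(K+1)$. Radial examples with the model drift
$-Sx/|x|^2$ would suggest the weaker condition $S<1$. In the middle range
of \eqref{n}, our extremal coefficients oscillate between two states in
thin spherical shells.
\end{remark}

For $0\le\eta<(d-1)/K$ and $1\le\tau\le K$ define
\begin{equation}\label{Phi}
\xi_\tau(\eta)=d\Big(1-\frac{\tau\eta}{d-1}\Big),\qquad
\Phi(\eta)=\min_{\tau\in\{1,K\}}d\,\tau\,\xi_\tau(\eta)^{d-1}.
\end{equation}
By logarithmic concavity in $\tau$, this is also the minimum over $[1,K]$.
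The function $\Phi$ is positive and strictly decreasing.

\begin{theorem}\label{const}
Let $p_0<p<d$. Let $\mathcal N_p(V)$ be the least constant with which
\eqref{abp} holds for all bounded domains, all $a$ satisfying \eqref{ell}
and all $b$ with $\|b\|_{L_d(\Omega)}\le V$. There is $N=N(d,K,p)$ such
that, for every $V\ge0$,
\[
N^{-1}\exp\Big(\frac{V^d}{d\omega_d\Phi(d/p-1)}\Big)\le\mathcal N_p(V)
\le N\exp\Big(\frac{V^d}{d\omega_d\Phi(d/p-1)}\Big).
\]
\end{theorem}

\section{Auxiliary estimates}\label{sec3}

We first relate $n$ to $\Phi$. A direct computation gives
\begin{equation}\label{id}
\frac{\xi_\tau^d}{d\,\tau\,\xi_\tau^{d-1}}-\eta=\frac{\xi_\tau-d+1}{\tau},
\qquad\xi_\tau=\xi_\tau(\eta).
\end{equation}

\begin{lemma}\label{dual}
For $0<S<d$ there is $\eta\in(0,(d-1)/K)$ with
$S^d/\Phi(\eta)-\eta=1-n(S)$.
\end{lemma}

\begin{proof}
If $K=1$, solve $\xi_1(\eta)=S$ and use \eqref{id}. If $K>1$, the ratio
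$\xi_K/\xi_1$ decreases from $1$ to $0$. So there is $\eta_*$ such that the
minimum in \eqref{Phi} is attained at $\tau=1$ for $\eta\le\eta_*$ and at
$\tau=K$ for $\eta\ge\eta_*$. At $\eta_*$ we have
$\xi_1=K^{1/(d-1)}\xi_K$ and $d-\xi_K=K(d-\xi_1)$, that is, $\xi_1=S_+$ and
$\xi_K=S_-$. For $S\ge S_+$ solve $\xi_1(\eta)=S$, for $S\le S_-$ solve
$\xi_K(\eta)=S$, and use \eqref{id}. For $S_-\le S\le S_+$ take
$\eta=\eta_*$: both sides are affine in $S^d$ and agree at the endpoints.
\end{proof}

If $\|g\|_{d,\infty}\le M$ and $1\le s<d$, then
$\int_E|g|^s\le NM^s|E|^{1-s/d}$ for every measurable $E$. Consequently,
if $k$ disjoint balls $B$ of a common radius $\rho$ satisfy
$\rho\av{g}_{s,B}>\eps$, then
\begin{equation}\label{count}
k\le N(d,s)(M/\eps)^d.
\end{equation}
A finite family of open balls $H_j=B_{r_j}(x_j)$ is called
\emph{$\alpha$-sparse} if
\[
\sum_{j:\,H_j\subset B_\rho(z)}r_j^\alpha\le\rho^\alpha
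\qquad\text{for every ball }B_\rho(z).
\]
The union of the $H_j$ is always denoted by $H$.

\begin{lemma}\label{holes}
Let $g$ be bounded with $\|g\|_{d,\infty}\le M$, and let $1\le s<d$ and
$\alpha,\eps,\theta>0$. There is an $\alpha$-sparse family such that
\[
\sum_jr_j^\alpha\le N(d,s,M,\eps,\alpha)\,\theta^\alpha,\qquad
\rho\av{g1_{H^c}}_{s,B_\rho(x)}\le\eps
\quad\text{for }x\in\bR^d,\ \rho\le\theta .
\]
\end{lemma}

\begin{proof}
For each $\rho=2^{-k}\theta$, $k\ge0$, consider the balls $B$ of radius
$\rho$ with $\rho\av{g}_{s,B}>2^{-d}\eps$. There are none for large $k$.
Take a maximal disjoint family of them; its triples cover them all. By
\eqref{count}, the collection of these triples over all $k$ has the two
displayed properties. If some ball violates sparseness, it contains at
least two members. Replace the members it contains by that ball. This
enlarges $H$, and decreases both $\sum r_j^\alpha$ and the number of
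members. After finitely many replacements the family is sparse.
\end{proof}

In the next two lemmas $p\in(p_0,d)$ is fixed, and the constants depend
only on $d,K,p$. Choose $p_0<p_1<p_2<p$ and put
\[
\mu=d/p-1,\qquad s=(1+\mu)p_2,\qquad m=s/\mu .
\]
By \eqref{p0}, $0<\mu<\min\{1,(d-1)/K,d/m\}$ and $1<s<d<m$. Since
$1/s+1/m=1/p_2$, H\"older's inequality gives
\begin{equation}\label{holder}
[fg]_{p_2,1+\mu}\le[f]_{s,1}[g]_{m,\mu},\qquad
[f]_{s,1}\le N\|f\|_d,\qquad[f]_{p_2,1+\mu}\le N\|f\|_p .
\end{equation}

The next lemma follows the perturbation argument of \cite{DK}. We include a
proof because we need every $p>p_0$. It uses a gradient potential bound of
the kind proved in \cite{DKM}, and the usual proof of Adams' embedding
\cite{Ad}.

\begin{lemma}\label{morrey}
There are $\eps_1,N>0$ such that the following holds. Let
$\beta,F\in C_c^\infty(B_3)$ be nonnegative and $[\beta]_{s,1}\le\eps_1$.
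Then the solution $\chi\in C^2(B_8)\cap C(\overline B_8)$ of
\[
\cP(D^2\chi)=\beta|D\chi|+F\ \text{ in }B_8,\qquad
\chi=0\ \text{ on }\partial B_8
\]
satisfies $\sup|\chi|+[1_{B_5}D\chi]_{m,\mu}\le N[F]_{p_2,1+\mu}$.
\end{lemma}

\begin{proof}
This is a uniformly elliptic Bellman equation with smooth data, so a
classical solution exists by the Evans--Krylov theory
\cite[Chapter~17]{GT}. Let $g=\beta|D\chi|+F$. It suffices to prove the
estimate with $g$ in place of $F$, since $\beta|D\chi|$ is then absorbed by
means of \eqref{holder}. Normalize $[g]_{p_2,1+\mu}=1$. The drift-free
estimate with exponent $p_1$ gives $\sup|\chi|\le N$.

Let $x\in B_5$ and $\rho\le1$. By the same estimate, $\chi$ differs by at
most $N\rho^2\av{g}_{p_1,B_\rho(x)}$ from the solution of
$\cP(D^2\chi_0)=0$ in $B_\rho(x)$ with the same boundary values. Let
$E(\rho)=\rho^{-1}\min_\ell\sup_{B_\rho(x)}|\chi-\ell|$, where $\ell$ runs
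over affine functions. The interior H\"older estimate for $D\chi_0$ gives
$\theta=\theta(d,K)\in(0,1)$ with
\[
E(\theta\rho)\le\tfrac12E(\rho)+N\rho\av{g}_{p_1,B_\rho(x)}.
\]
The slopes of the minimizers at the radii $\theta^k$ and $\theta^{k+1}$
differ by at most $NE(\theta^k)$, and they tend to $D\chi(x)$. Therefore
\[
|D\chi(x)|\le N+N\sum_{k\ge0}\theta^k\av{g}_{p_1,B_{\theta^k}(x)}.
\]
Now let $x\in B_5\cap B_\rho(z)$ with $\rho\le1$. Put
$g_*=(\cM(g^{p_1}1_{B_{2\rho}(z)}))^{1/p_1}$, where $\cM$ is the
Hardy--Littlewood maximal operator. The $k$th term is at most
$\theta^{-k\mu}$, and it is at most $\theta^kg_*(x)$ if $\theta^k\le\rho$.
Hence
\[
|D\chi(x)|\le N\rho^{-\mu}+Ng_*(x)^{\mu/(1+\mu)}.
\]
Since $m\mu/(1+\mu)=p_2>p_1$, the maximal theorem gives
$\av{1_{B_5}D\chi}_{m,B_\rho(z)}\le N\rho^{-\mu}$. The case $\rho>1$
follows from the case $\rho=1$, because $\mu<d/m$.
\end{proof}

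If $\cL$ is smooth and $\beta\ge|b|$ in $B_1$, then $\cL\chi\ge F$ there,
and so $G_{B_1}F\le2\sup|\chi|$. By \eqref{holder}, scaling and density,
there is $\eps_2>0$ such that
\begin{equation}\label{small}
\sup G_{B_r(y)}f\le Nr^{2-d/p}\|f\|_p
\qquad\text{if }f\ge0\text{ and }\|b\|_{L_d(B_r(y))}\le\eps_2 .
\end{equation}
We now add a well around each ball of a sparse family.

\begin{lemma}\label{wells}
There are $\eps_0,\alpha_0,N>0$ such that the following holds. Let
$\{H_j\}$ be $\alpha$-sparse with $\alpha\le\alpha_0$, and suppose that
each $H_j$ meets $\overline B_2$ and has radius $r_j\le1/4$. Let
$\beta,f\ge0$ be bounded, upper semicontinuous and zero outside
$\overline B_2$. If $[\beta1_{H^c}]_{s,1}\le\eps_0$ and $\kappa>\|f\|_p$,
there is $\psi\in C^2(B_5)$ with
\begin{gather}
\cP(D^2\psi)>\beta|D\psi|+f\quad\text{in }\overline B_2\setminus H,
\qquad\sup|\psi|+\|D\psi\|_{L_d(B_5)}\le N\kappa,\label{w1}\\
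\psi(x')-\psi(x)\ge\kappa r_j^{1-\mu}
\qquad\text{for }x\in H_j,\ x'\in\partial(2H_j).\label{w2}
\end{gather}
\end{lemma}

\begin{proof}
Fix $\lambda$ with $\mu<\lambda<\min\{1,(d-1)/K,d/m\}$, let
$\alpha_0\le\lambda-\mu$, and set
\[
W_j(x)=r_j^{\lambda-\mu}\big(r_j^2+|x-x_j|^2\big)^{(1-\lambda)/2},
\qquad W=\sum_jW_j .
\]
Up to a positive factor, $D^2W_j$ has $d-1$ eigenvalues equal to $1$ and
one that is at least $-\lambda$. Hence $\cP(D^2W)\ge0$. Since
$|DW_j|\le2r_j^{\lambda-\mu}(r_j+|x-x_j|)^{-\lambda}$ and $m\lambda<d$,
\begin{equation}\label{Wj}
\av{DW_j}_{m,B_\rho(z)}\le
Nr_j^{\lambda-\mu}(\rho+r_j+|z-x_j|)^{-\lambda}.
\end{equation}
By sparseness, the sum of $r_j^{\lambda-\mu}$ over the $j$ with
$r_j+|z-x_j|\le R$ is at most $R^{\lambda-\mu}$. Thus $0\le W\le N$ in
$B_5$, and summing \eqref{Wj} over dyadic values of $R/\rho$ gives
$[DW]_{m,\mu}\le N$.

Fix $j$ and $k\ge1$. The balls $H_i$, $i\ne j$, with
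$r_i+|x_i-x_j|\le2^kr_j$ lie in $2^kH_j$, and so does $H_j$. For these $i$
we therefore have $\sum r_i^\alpha\le(2^{k\alpha}-1)r_j^\alpha$, whence
\[
\sum r_i^{\lambda-\mu}\le(1-2^{-k\alpha})(2^kr_j)^{\lambda-\mu}
\le k\alpha(2^kr_j)^{\lambda-\mu}.
\]
As $m>d$, Morrey's inequality and \eqref{Wj} yield
\[
\sum_{i\ne j}\osc_{2H_j}W_i\le N\alpha r_j^{1-\mu}\sum_{k\ge1}k2^{-k\mu}
\le N\alpha_0r_j^{1-\mu}.
\]
For $x\in H_j$ and $x'\in\partial(2H_j)$ we have
$W_j(x')-W_j(x)\ge2c_0r_j^{1-\mu}$, where
$2c_0=5^{(1-\lambda)/2}-2^{(1-\lambda)/2}$. So
$W(x')-W(x)\ge c_0r_j^{1-\mu}$ if $\alpha_0$ is small.

Let $N_1\ge1$ and $\eps_0=\min\{\eps_1/2,1/N_1\}$. A bounded upper
semicontinuous function with compact support has smooth majorants
arbitrarily close to it in $L_d$. By \eqref{holder} we can thus choose
nonnegative $\tilde\beta,F\in C_c^\infty(B_3)$ with
\[
\tilde\beta\ge\beta1_{H^c},\quad[\tilde\beta]_{s,1}\le2\eps_0,\qquad
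F>N_1\kappa\tilde\beta|DW|+f\ \text{ in }\overline B_2,\quad
[F]_{p_2,1+\mu}\le N\kappa,
\]
where $N$ does not depend on $N_1$. Take $\chi$ from Lemma~\ref{morrey}
for $\tilde\beta$ and $F$. Then $\psi=N_1\kappa W+\chi$ satisfies
\eqref{w1}. Morrey's inequality gives
$\osc_{2H_j}\chi\le N\kappa r_j^{1-\mu}$, so \eqref{w2} holds once
$c_0N_1\ge N+1$.
\end{proof}

\begin{corollary}\label{corr}
There is $\eps_*=\eps_*(d,K)>0$ such that for all $M,R,\kappa>0$ there is
$\delta=\delta(d,K,M,R,\kappa)>0$ with the following property. Let
$\beta_1,\beta_2\ge0$ be bounded, upper semicontinuous and zero outside
$\overline B_R$, with
\[
\|\beta_1\|_d\le\eps_*,\qquad\|\beta_2\|_{d,\infty}\le M,\qquad
\|\beta_2\|_1\le\delta .
\]
Then there are finitely many balls $H_j$ of radii at most $\kappa$, with
$2H_j\subset B_{3R}$, and $\psi\in C^2(B_{5R})$ such that
\begin{gather*}
\cP(D^2\psi)\ge(\beta_1+\beta_2)|D\psi|+\beta_2
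\quad\text{in }\overline B_R\setminus H,\qquad
\sup|\psi|+\|D\psi\|_{L_d(B_R)}\le\kappa,\\
\psi(x')-\psi(x)>|x'-x|\qquad\text{for }x\in H_j,\ x'\in\partial(2H_j).
\end{gather*}
\end{corollary}

\begin{proof}
By the scaling $\psi\mapsto R\psi(\cdot/R)$ we may take $R=1$. We use
Lemma~\ref{wells} with $p=(p_0+d)/2$, $\beta=\beta_1+\beta_2$, $f=\beta_2$
and $\kappa'=\kappa/N$ in place of $\kappa$. Choose $\eps_*$ so that
$[\beta_1]_{s,1}\le\eps_0/2$. Apply Lemma~\ref{holes} to $\beta_2$ with
$\eps=\eps_0/2$ and $\alpha=\alpha_0$, and discard the balls that miss
$\overline B_2$. Fix $\theta$ so small that $r_j\le\min\{\kappa,1/4\}$ and
$\kappa'r_j^{-\mu}>3$ for all $j$. By interpolation, $\|\beta_2\|_s$ and
$\|\beta_2\|_p$ tend to zero with $\delta$. So for small $\delta$ we have
$\|\beta_2\|_p<\kappa'$, and $\rho\av{\beta_2}_{s,B_\rho(x)}\le\eps_0/2$
for $\rho\ge\theta$. Lemma~\ref{wells} now applies.
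\end{proof}

The last lemma of this section spreads positivity for weak $L_d$ drifts of
any size. The device of passing through a shell where the drift is small is
familiar from the $L_d$ theory; see \cite{Saf} and \cite[Section~4]{JW}.

\begin{lemma}\label{pos}
Let $\cL$ be smooth and $\|b1_{B_5}\|_{d,\infty}\le M$. Let $u\ge0$ be
continuous in $B_5$, and of class $C^2$ with $\cL u\le0$ in $\{u<1\}$.
Suppose that either \textup{(i)} $u\ge1$ in $B_1$, or \textup{(ii)}
$\cL u\le-1$ in $\{u<1\}$. Then $u\ge c(d,K,M)>0$ in $B_2$.
\end{lemma}

\begin{proof}
For a ball $B\Subset B_5$, the maximum principle in $B\cap\{u<1\}$ shows
that
\begin{equation}\label{mp}
\text{if $x\in B$ and $u(x)<1$, then $u(x')\le u(x)$ for some
$x'\in\partial B$.}
\end{equation}

\emph{A local statement.} We claim that there are $\kappa,\delta>0$ such
that $u\ge\kappa$ in $B_{1/4}$, provided that $\|b\|_{L_1(B_1)}\le\delta$
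and that either $u\ge1$ in $B_{1/8}$ or (ii) holds. Only the hypotheses in
$\overline B_1$ will be used.

Let $\phi=c_1(e^{-k|x|^2}-e^{-k/4})$. Take $k$ so large that
$\cP(D^2\phi)>0$ for $|x|\ge1/8$. Then take $c_1$ so small that $\phi<1$,
$|D\phi|\le1$ and $\cP(D^2\phi)>-1$. Fix $\kappa\in(0,1/8)$ with
$\phi\ge3\kappa$ in $B_{1/4}$. Take $\delta$ and $\psi$ from
Corollary~\ref{corr} with $R=1$, $\beta_1=0$ and
$\beta_2=|b|1_{\overline B_1}$.

Suppose that the minimum of $u-\phi-\psi$ over $\overline B_1$, attained at
$x$, is less than $-\kappa$. Then $0\le u(x)<\phi(x)$. Hence $|x|<1/2$, and
in both cases $\cL u(x)<\cP(D^2\phi(x))$. If $x\in H_j$, then \eqref{mp}
with $B=2H_j$ gives a point where $u-\phi-\psi$ is smaller. So
$x\notin H$, and at $x$
\[
\cL u\ge\cP(D^2\phi)+\cP(D^2\psi)-|b|(1+|D\psi|)\ge\cP(D^2\phi),
\]
a contradiction. Thus $u\ge\phi-2\kappa$, which proves the claim.

\emph{The general case.} For $\rho<1$ call $z\in B_4$ bad if
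$\rho^{1-d}\|b\|_{L_1(B_\rho(z))}>\delta$. By \eqref{count}, the bad points
are covered by $N$ balls of radius $2\rho$. Fix $\rho$ with $4N\rho<1/2$,
and let $x\in B_2$. Every interval of length $1/2$ in $(0,2)$ contains an
$R$ such that $\partial B_R(x)$ has no bad points.

In case (ii), apply the claim to $\rho^{-2}u(z+\rho\,\cdot)$ for each $z$
on such a sphere. In case (i) we may assume $|x|\ge1$, and we take
$R\in(|x|-1/2,|x|)$, so that the sphere meets $B_{1/2}$. Starting there, we
apply the claim to multiples of $u(z+\rho\,\cdot)$ along chains of points
$z$ of the sphere with steps at most $\rho/8$. In both cases $u\ge c$ on
$\partial B_R(x)$, and \eqref{mp} gives $u(x)\ge\min\{c,1\}$.
\end{proof}

\section{Proofs of the main results}\label{sec4}

In Section~\ref{s41} we prove the contact set inequality. In
Section~\ref{s42} we deduce sharp growth bounds in annuli. The two theorems
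are derived from these bounds in Section~\ref{s43}.

\subsection{Key estimate for contact sets}\label{s41}

We use Urysohn's inequality \cite{Sch}: a bounded open set
$E\subset\bR^d$ satisfies $|E|\le\omega_dw^d$, where $w$ is the average of
$\sup_{x\in E}x\cdot\nu$ over $\nu\in\partial B_1$.

\begin{proposition}\label{key}
Let $T>2$, $\cA=B_T\setminus\overline B_1$, $\Lambda=e^{4d(T+1)}$,
$0\le\eta<(d-1)/K$ and $0<t_0<t\le1$. Let
$0\le v\in C(\overline B_T)\cap C^2(\cA)$, and let $\beta\ge0$ be a Borel
function. Assume that
\begin{enumerate}
\item[(a)] $v\ge2t$ on $\partial B_T$,
$\{v\le2t\}\subset\overline B_{R_2}$, and $v(x_*)<t$ at some point with
$|x_*|\ge R_1>0$;
\item[(b)] for each unit vector $\nu$ there is $x$ with $x\cdot\nu\ge3/2$
and $v(x)\le t_0$;
\item[(c)] $\cP(D^2v)\le\beta|Dv|$ at every $x\in\cA$ such that
\begin{equation}\label{contact}
|Dv(x)|\ge t_0/\Lambda,\qquad
v(x')\ge v(x)-\Lambda|x'-x|\quad\text{for all }x'\in\overline B_T .
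\end{equation}
\end{enumerate}
Then
\[
tR_1^\eta\le N(d)\,t_0R_2
\exp\Big(\frac1{d\omega_d\Phi(\eta)}\int_\cA\beta^d\,dx\Big).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: A weight.} For $l\le t$, $|s|\le T$ and $|\nu|=1$ put
\begin{gather*}
s_l(\nu)=\sup\{x\cdot\nu:x\in B_1\cup\{v<l\}\},\qquad
w(l)=\fint_{\partial B_1}s_l(\nu)\,d\nu,\\
U(s,\nu)=\min\{v(x):x\in\overline B_T,\ x\cdot\nu\ge s\}.
\end{gather*}
The function $U$ is continuous. The function $w$ is nondecreasing and left
continuous, and equals $1$ for $l\le0$. Let $g(l)=1/w(l)$ for $l\le t$ and
$g(l)=0$ for $l>t$. Then $g$ is nonincreasing and upper semicontinuous.

For $s>1$ and $l\le t$ we have $U(s,\nu)<l$ if and only if $s<s_l(\nu)$.
Let $\pi$ be the image under $U$ of the product of Lebesgue measure on
$(1,T)$ and normalized measure on the sphere. Then
$\pi((-\infty,l))=w(l)-1$ for $l\le t$. Hence
\begin{equation}\label{k1}
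\fint_{\partial B_1}\int_1^{s_t(\nu)}g(U(s,\nu))\,ds\,d\nu
=\int_{[0,t)}\frac{d\pi(l)}{w(l)}\ge\log w(t).
\end{equation}
Here an atom of mass $\Delta$ at $l$ contributes
$\Delta/w(l)\ge\log(1+\Delta/w(l))$, which is the jump of $\log w$.

Let $Z=\{x\in\cA:Dv(x)\ne0\}$. Each level set of $v$ meets $Z$ in a null
set. For $z\ge1$ we have $\{g\ge1/z\}=(-\infty,l_z]$ with $l_z\le t$ and
$w(l_z)\le\min\{z,w(t)\}$. By Urysohn's inequality,
\[
|\{x\in Z:g(v(x))\ge1/z\}|\le|\{v<l_z\}|\le\omega_d\min\{z,w(t)\}^d .
\]
Since $g\le1$, integration in $z$ gives
$\int_Zg(v)^d\,dx\le d\omega_d\log w(t)+\omega_d$.

Now $g$ is a decreasing limit of continuous functions $\tilde g\le1$, and
each $\tilde g(U)$ is a uniform limit of smooth majorants. So there is a
smooth $\Gamma:\bR\times\partial B_1\to[0,2]$, and a continuous $\bar g$,
such that
\begin{equation}\label{k2}
g(U)\le\Gamma\le\bar g(U)\ \text{ for }|s|\le T,\qquad
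\int_Z\bar g(v)^d\,dx\le d\omega_d(\log w(t)+1).
\end{equation}

\textbf{Step 2: Contact points.} Let $\bar\eta=d\eta/(d-1)<d$ and
\[
\sigma(s,\nu)=\int_1^s\exp\Big(-\bar\eta\int_1^{s'}\Gamma(s'',\nu)\,ds''
\Big)ds'.
\]
This function is increasing and concave in $s$. Moreover,
$\sigma(3/2,\nu)\ge e^{-d}/2$, and $\sigma'=\partial_s\sigma$ lies between
$\Lambda^{-1/2}$ and $\Lambda^{1/2}$ for $|s|\le T$. Put
\[
k_-=2e^dt_0,\qquad
k_+(\nu)=\frac t{R_2\,\sigma'(s_t(\nu),\nu)}\le\Lambda^{1/2}.
\]
Fix $\nu$ and $k$ with $k_-<k<k_+(\nu)$. Let $x$ minimize
$v(x)-k\sigma(x\cdot\nu,\nu)$ over the compact set $\{v\le2t\}$. By (b) the
minimum is negative, so $x\cdot\nu>1$. Also by (b), $s_t(\nu)>1$, so there
is $x_1$ with $v(x_1)\le t$ and $x_1\cdot\nu=s_t(\nu)$. Minimality and
concavity give
\[
v(x)\le v(x_1)+k\sigma'(s_t(\nu),\nu)\,(x\cdot\nu-s_t(\nu))<2t.
\]
Hence $x\in\cA$, and $x$ is an interior local minimum. In particular
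$Dv(x)=k\sigma'(x\cdot\nu,\nu)\nu$. Every point $x'$ with $v(x')<v(x)$
competes in the minimization. This shows that $U(x\cdot\nu,\nu)=v(x)$.
Together with the bounds on $k$ and $\sigma'$, it also shows that
\eqref{contact} holds.

For $x\in Z$ define $\nu(x)=Dv/|Dv|$ and
\[
Y(x)=\frac{Dv}{\sigma'},\qquad
P(x)=\frac{D^2v}{|Dv|}+\bar\eta\,\Gamma\,\nu\otimes\nu,
\]
where $\sigma'$ and $\Gamma$ are evaluated at $(x\cdot\nu(x),\nu(x))$. Let
$\mathcal C$ be the set of $x\in Z$ at which
\[
P\ge0,\qquad\Gamma\le\bar g(v),\qquad\cP(D^2v)\le\beta|Dv|.
\]
We have proved that $Y(\mathcal C)$ contains every $k\nu$ with
$k_-<k<k_+(\nu)$. Polar coordinates, \eqref{k1} and \eqref{k2} give
\begin{equation}\label{k3}
\frac1{d\omega_d}\int_{Y(\mathcal C)}\frac{dy}{|y|^d}
\ge\fint_{\partial B_1}\log\frac{k_+(\nu)}{k_-}\,d\nu
\ge\log\frac t{2e^dt_0R_2}+\bar\eta\log w(t).
\end{equation}

\textbf{Step 3: The Jacobian.} Let
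$\varphi(x,y)=|y|\sigma(x\cdot\hat y,\hat y)$ with $\hat y=y/|y|$. Then
$D_x\varphi=\sigma'(x\cdot\hat y,\hat y)\,y$. The scalar factor is
homogeneous of degree zero in $y$, so $\det D_yD_x\varphi=(\sigma')^d$.
Differentiating the identity $Dv(x)=D_x\varphi(x,Y(x))$ in $Z$, we obtain
$|Dv|P=D_yD_x\varphi\;DY$. Therefore
\[
|Y|^{-d}\det DY=\det P .
\]
At a point of $\mathcal C$ choose $I\le a\le KI$ with
$\tr(aD^2v)\le\beta|Dv|$. Let $\tau=a\nu\cdot\nu\in[1,K]$ and
$\lambda=\tau\eta/(d-1)\in[0,1)$. Since $a\ge I$, we have $\det a\ge\tau$.
The inequality of the arithmetic and geometric means and the convexity of
$z\mapsto z^d$ give
\[
0\le\det P\le\frac1\tau\Big(\frac\beta d+\lambda\Gamma\Big)^d
\le\frac{\beta^d}{d^d\tau(1-\lambda)^{d-1}}+\frac\lambda\tau\Gamma^d
\le\frac{\beta^d}{\Phi(\eta)}+\frac\eta{d-1}\,\bar g(v)^d .
\]
By the area formula and \eqref{k2}, the left side of \eqref{k3} is at most
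\[
\frac1{d\omega_d\Phi(\eta)}\int_\cA\beta^d\,dx
+\frac\eta{d-1}(\log w(t)+1).
\]
Finally, $\bar\eta-\eta/(d-1)=\eta$, and $w(t)\ge c(d)R_1$ because
$s_t(\nu)\ge(x_*\cdot\nu)_+$. The assertion follows.
\end{proof}

\subsection{Growth in annuli}\label{s42}

In this subsection $\cL$ is smooth. The annuli have an arbitrary common
center, which we take to be the origin. For $0<r\le R$ let $h_{r,R}$ be the
continuous function that equals $0$ in $\overline B_r$, equals $1$ outside
$B_{2R}$, and solves $\cL h=0$ in between. Set
\[
J(r,R)=-\log\min_{\partial B_{2r}}h_{r,R}.
\]
Then $J(r,r)=0$, and $J$ is nondecreasing in $R$. For $r\le\rho\le R$ the
maximum principle gives $h_{r,R}\ge h_{\rho,R}$, and
$h_{r,R}\ge(\min_{\partial B_{2\rho}}h_{r,R})\,h_{r,\rho}$ in $B_{2\rho}$.
Hence
\begin{equation}\label{sub}
\min_{\partial B_{2\rho}}h_{r,R}\le e^{J(r,\rho)-J(r,R)},\qquad
J(r,R)\le J(r,\rho)+J(\rho,R).
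\end{equation}
The quantity $J$ controls Green's operators. If $f\ge0$ vanishes outside
$B_r$, then
\begin{equation}\label{loc}
\sup G_{B_{2R}}f\le e^{J(r,R)}\sup G_{B_{2r}}f .
\end{equation}
Indeed, let $Q$ be the left side. Then $G_{B_{2R}}f\le Q(1-h_{r,R})$, and
the maximum principle in $B_{2r}$ gives
$Q\le Q(1-e^{-J(r,R)})+\sup G_{B_{2r}}f$.

We apply Lemma~\ref{pos}(i) to multiples of $h_{1,R}$, $R\ge2$, along
chains of balls of radius $1/5$ with centers outside $B_2$. A chain along
$\partial B_2$ gives
\begin{equation}\label{inner}
\min_{\overline B_{1/5}(2\nu)}h_{1,R}\le N_2e^{-J(1,R)}
\qquad\text{for }|\nu|=1,
\end{equation}
where $N_2$ depends only on $d$, $K$ and a bound for
$\|b1_{B_3\setminus B_1}\|_{d,\infty}$. A chain along a ray, starting
outside $B_4$, gives
\begin{equation}\label{rough}
J(1,2)\le N(d,K,M)\qquad\text{if }\|b\|_{d,\infty}\le M .
\end{equation}

We first treat $L_d$ drifts. Let $\fm$ be the measure
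$(d\omega_d)^{-1}|b|^d\,dx$.

\begin{lemma}\label{JLd}
Let $0\le\eta<\min\{1,(d-1)/K\}$, $R\ge2r$ and
$\fm(B_{3r}\setminus B_r)\le M$. Then
\[
J(r,R)\le(1-\eta)\log\frac Rr
+\frac{\fm(B_{2R}\setminus B_r)}{\Phi(\eta)}+N(d,K,\eta,M).
\]
\end{lemma}

\begin{proof}
Let $r=1$, $v=h_{1,R}$ and $t_0=N_2e^{-J(1,R)}$. For $0<t\le1$ put
\[
\rho(t)=\max\{|x|:x\in\overline B_{2R},\ v(x)\le t\}\ge1.
\]
By \eqref{inner}, Proposition~\ref{key} applies with $T=2R$ and
$\beta=|b|$. It gives
\[
t\rho(t/2)^\eta\le X\rho(2t)\quad\text{for }t_0<t\le\tfrac12,\qquad
X=Nt_0\,e^{\fm(B_{2R}\setminus B_1)/\Phi(\eta)}\ge t_0 .
\]
Let $Q=\sup_{0<t\le1}t\rho(t)^{\eta-1}\le1$. Raise the inequality to the
power $1-\eta$ and use $\rho(t/2)^{1-\eta}\ge t/(2Q)$. We get
$2t\rho(2t)^{\eta-1}\le4X^{1-\eta}Q^\eta$ for $t_0<t\le1/2$. For
$t\le\min\{t_0,1/2\}$ the left side is at most $2X$. Hence $Q\le NX$. As
$Q\ge(2R)^{\eta-1}$, the lemma follows.
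\end{proof}

Now fix $0<S<d$ and $M\ge0$. Call $\gamma>0$ \emph{admissible} if there is
$N_\gamma$ such that
\[
J(r,R)\le\gamma\log(R/r)+N_\gamma
\]
for all $r\le R$ and all smooth $\cL$ with $b\in\cD(S,M)$. By
\eqref{rough}, scaling and \eqref{sub}, some $\gamma$ is admissible. The
next lemma removes the large values of the drift.

\begin{lemma}\label{block}
Let $\gamma$ be admissible and $0\le\eta<(d-1)/K$. For every $R\ge2$ there
is $A>0$ such that, for all smooth $\cL$ with $b\in\cD(S,M)$,
\[
\Big(1+\frac\eta\gamma\Big)J(1,R)\le\log R
+\frac{\mathcal I}{d\omega_d\Phi(\eta)}+N,\qquad
\mathcal I=\int_{B_{2R}\setminus B_1}\min\{|b|,A\}^d\,dx .
\]
The constant $N$ is independent of $R$ and $\cL$.
\end{lemma}

\begin{proof}
Write $J=J(1,R)$ and $h=h_{1,R}$. Let $\cA$ and $\Lambda$ be as in
Proposition~\ref{key} with $T=2R$. By admissibility,
$e^{-J}\ge t_1:=e^{-N_\gamma}R^{-\gamma}$. So there is $\mathcal I_0$,
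depending on $R$ but not on $A$ or $\cL$, such that the assertion holds
when $\mathcal I\ge\mathcal I_0$. We therefore assume
$\mathcal I<\mathcal I_0$. By enlarging $N$ we may also assume that
\[
t_0:=(N_2+1)e^{-J}<\tfrac14,\qquad
\rho:=\exp\big((J-N_\gamma-\log4)/\gamma\big)\ge1.
\]
Admissibility gives $\rho\le R$, and \eqref{sub} gives $h(x_*)\le1/4$ at
some $x_*\in\partial B_{2\rho}$.

Define $1=A_0<A_1<\dots$, independently of $\cL$, as follows. Given $A_i$,
choose $\kappa_i\in(0,1/4)$ with
\[
2\Lambda\kappa_i\le t_1,\qquad
\big(\mathcal I_0^{1/d}+\Lambda^2A_i\kappa_i/t_1\big)^d\le\mathcal I_0+1 .
\]
Let $\delta_i$ be given by Corollary~\ref{corr} for $\kappa_i$, the radius
$2R$ and the weak norm bound of $\cD(S,M)$. Since
$\|(|b|-z)_+\|_1\le Nz^{1-d}$ for $z>0$, we can choose $A_{i+1}$ so that
$\|(|b|-A_{i+1})_+\|_1\le\delta_i$. Finally let $A=A_k$, where
$k>\mathcal I_0/\eps_*^d$.

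For $i<k$ write $|b|=\beta_0+\beta_1+\beta_2$ on $\overline\cA$, where
\[
\beta_0=\min\{|b|,A_i\},\qquad\beta_2=(|b|-A_{i+1})_+ .
\]
The sum over $i<k$ of the integrals $\int_\cA\beta_1^d$ is at most
$\mathcal I$. Fix $i$ with $\|\beta_1\|_d\le\eps_*$. Take $\psi$ and
$\{H_j\}$ from Corollary~\ref{corr}, and set
\[
v=h+\Lambda(\kappa_i-\psi)\quad\text{on }\overline B_{2R}.
\]
Then $h\le v\le h+e^{-J}$. In view of \eqref{inner}, conditions (a) and (b)
of Proposition~\ref{key} hold with $t=1/2$, $R_1=\rho$ and $R_2=2R$.

Let $x\in\cA$ satisfy \eqref{contact}, and suppose that $x\in H_j$. There
is $x'\in\partial(2H_j)$ with $h(x')\le h(x)<1$. Indeed, if the closure of
$2H_j$ misses $\overline B_1$, this is \eqref{mp}. Otherwise
$\partial(2H_j)$ meets $\overline B_1$, where $h=0$. Then $x'\in B_{2R}$
and $v(x')<v(x)-\Lambda|x'-x|$, contrary to \eqref{contact}. So
$x\notin H$. Since \eqref{contact} implies
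$t_1/\Lambda\le|Dv(x)|\le\Lambda$, at $x$ we have
\begin{align*}
\cP(D^2v)&\le|b|\,(|Dv|+\Lambda|D\psi|)-\Lambda\cP(D^2\psi)\\
&\le(\beta_0+\beta_1)|Dv|+\beta_2(|Dv|-\Lambda)+\Lambda\beta_0|D\psi|
\le\beta|Dv|,
\end{align*}
where $\beta=\beta_0+\beta_1+\Lambda^2A_i|D\psi|/t_1$. By the choice of
$\kappa_i$, $\int_\cA\beta^d\le\mathcal I+1$. Proposition~\ref{key} now
gives
\[
J+\eta\log\rho\le\log R+\frac{\mathcal I}{d\omega_d\Phi(\eta)}+N,
\]
which is the assertion.
\end{proof}

\begin{proposition}\label{growth}
Every $\gamma>(2-n(S))_+$ is admissible.
\end{proposition}

\begin{proof}
Take $\eta$ from Lemma~\ref{dual}, and let $\gamma$ be any admissible
number. Fix $k\ge1$, and take $A$ from Lemma~\ref{block} for the radius
$2^k$. Let $R=2^{k(l+1)}$ with $l\ge1$. For $0\le i<k$, \eqref{sub} and
admissibility give
\[
J(1,R)\le\sum_{j=0}^{l-1}J(2^{i+kj},2^{i+k(j+1)})+N(k).
\]
Apply the rescaled Lemma~\ref{block} to each term, and average over $i$.
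The annuli that occur are $B_{2^{k+1}\rho}\setminus B_\rho$ with
$\rho=2^{i+kj}$, and the truncation levels are $A/\rho\le A$. These annuli
lie in $B_R$ and cover each point at most $k+1$ times. By \eqref{class},
\[
\frac1{d\omega_d}\int_{B_R}\min\{|b|,A\}^d\,dx\le A^d+S^d\log R+M .
\]
Consequently, with $N$ independent of $k$,
\[
\Big(1+\frac\eta\gamma\Big)J(1,R)\le
\Big(1+\frac Nk+\frac{k+1}k\,\frac{S^d}{\Phi(\eta)}\Big)\log R+N(k).
\]
By monotonicity this extends to all $R\ge1$, with a larger $N(k)$. Here
$1+S^d/\Phi(\eta)=2-n(S)+\eta$. By scaling, and since $k$ is arbitrary,
every number greater than
\[
\gamma\,\frac{2-n(S)+\eta}{\gamma+\eta}
\]
is admissible. Let $\gamma_*$ be the infimum of the admissible numbers. If
$\gamma_*>(2-n(S))_+$, the last expression is less than $\gamma_*$ for
$\gamma$ close to $\gamma_*$. This is impossible.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Theorem \ref{const}}
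\label{s43}

\begin{proof}[\textbf{Proof of Theorem \ref{main}(i)}]
Since $n$ is continuous, we may increase $S$ slightly. In particular we may
assume $S>0$.

\textbf{Step 1: Smooth operators in balls.} Choose $\gamma$ with
$(2-n(S))_+<\gamma<2-d/p$. It is admissible by Proposition~\ref{growth}.
Let $s,\eps_0,\alpha_0$ be the constants of Lemma~\ref{wells} for some
exponent $\bar p\in(p_0,\min\{p,d\})$, and let
$\alpha=\min\{\alpha_0,2-d/p-\gamma\}$.

Given a smooth $\cL$ with $b\in\cD(S,M)$, let $Q$ be the least constant
such that
\[
\sup G_Bf\le Q\rho^{2-d/p}\|f\|_p
\]
for all balls $B$ of radius $\rho\le1$ and all bounded $f\ge0$. It is
finite by the classical $W^2_p$ estimates \cite[Chapter~9]{GT}. We show
that $Q\le Q/2+N$. Rescaling a ball of radius at most one to $B_1$
preserves the class of operators and does not increase $Q$. So it suffices
to prove $\sup G_{B_1}f\le Q/2+N$ for $0\le f\in C_c^\infty(B_1)$ with
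$\|f\|_p=1$.

Apply Lemma~\ref{holes} to $|b|$ with $\eps=\eps_0$, and keep the balls
that meet $\overline B_2$. For small $\theta\in(0,1)$ all radii are at most
$1/6$. By \eqref{loc} with center $x_j$, $r=3r_j$ and $R=2$,
\[
\sum_j\sup G_{B_1}(f1_{3H_j})\le NQ\sum_jr_j^{2-d/p-\gamma}
\le NQ\theta^\alpha .
\]
Fix $\theta$, independently of $\cL$, so that this is at most $Q/2$. A
partition of unity gives
\[
f\le\sum_jf1_{3H_j}+\sum_if_i
\]
with at most $N(\theta)$ smooth functions $f_i$. Here $0\le f_i\le f$, each
$f_i$ vanishes in every $2H_j$, and $f_i$ is supported in a ball $B^i$ of
radius $\theta/2$ centered in $B_1$. By \eqref{loc}, it remains to prove
that $w=G_{2B^i}f_i$ is at most $N$.

Let $\beta$ equal $|b|$ on the closure of $2B^i$ and zero elsewhere. Then
$[\beta1_{H^c}]_{s,1}\le\eps_0$. For radii up to $\theta$ this is
Lemma~\ref{holes}, and for larger radii it follows from the bound on $2B^i$
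because $s<d$. Lemma~\ref{wells} for $\beta$ and $f_i$ gives $\psi$ with
$|\psi|\le N$. Extend $w$ by zero, and let $x$ maximize $w+\psi$ over
$\overline B_3$.

The point $x$ is not in $2B^i\setminus H$, where $\cL(w+\psi)>0$. Suppose
that $x\in2B^i\cap H_j$. As $\cL w=0$ in $2B^i\cap2H_j$, there is
$x'\in\partial(2H_j)$ with $w(x')\ge w(x)$. By \eqref{w2} this contradicts
maximality. Hence $w(x)=0$, and $w\le2\sup|\psi|\le N$. This proves
$Q\le N$. By scaling, the same bound holds in balls of every radius.

\textbf{Step 2: Smooth operators in smooth domains.} We pass from the
radius to the volume by Cabr\'e's argument \cite{Ca}. Let $w=G_\Omega f$
with $f\ge0$ attain its maximum at $0\in\Omega$. Lemma~\ref{pos}(ii) gives
$G_{B_5}1(0)\ge c$. By scaling we may assume that $|\Omega|$ is a constant
so small that Step~1 yields $G_{B_5}1_\Omega\le c/2$. Then
$g=G_{B_5}1_{\Omega^c}$ satisfies $g(0)\ge c/2$ and $0\le g\le N_3$. By the
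maximum principle,
\[
w\le G_{B_5}(f1_\Omega)+w(0)(1-g/N_3)\qquad\text{in }\Omega\cap B_5 .
\]
Evaluating at $0$ gives $w(0)\le N\|f\|_{L_p(\Omega)}$. For smooth $u$ we
have $u\le\sup_{\partial\Omega}u+G_\Omega(\cL u)_-$, and \eqref{vol}
follows.

\textbf{Step 3: Approximation.} By exhaustion we may assume that $\Omega$
is smooth and $u\in W^2_p(\Omega)$. As in \cite{DK}, replace $b$ by
$b1_{\Omega\cap\{|b|\le k\}}$. This increases $\|(\cL u)_-\|_{L_p(\Omega)}$
by at most $N\|1_{\{|b|>k\}}D^2u\|_{L_p(\Omega)}$, which tends to zero as
$k\to\infty$. So we may assume that $b$ is bounded with compact support.
Since $p>d/2$, we may then assume that $u$ is smooth.

Put $a=I$ outside $\Omega$, and mollify $a$ and $b$. The resulting smooth
operators satisfy $\cL_ku\to\cL u$ in $L_p(\Omega)$ and $b_k\to b$ in
$L_d$. For $0<\lambda<1$,
\[
b_k^\#(\rho)\le b^\#(\lambda\rho)
+(b_k-b)^\#\big((1-\lambda^d)^{1/d}\rho\big).
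\]
Hence, for any $S'>S$, we have $b_k\in\cD(S',2M+1)$ for large $k$. Choose
$S'<d$ with $p>d/n(S')$, apply Step~2, and let $k\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}(ii)}]
For $p<p_0$ the estimate already fails with $b=0$. Let $p\le d/n(S)$. For
piecewise constant functions $\beta\ge0$ and $\tau\in\{1,K\}$ of $|x|$, put
\[
a=I+(\tau-1)\frac{x\otimes x}{|x|^2},\qquad b=-\beta\frac x{|x|^2},\qquad
E(\rho)=\exp\int_1^\rho\frac{\beta(z)-d+1}{\tau(z)}\,\frac{dz}z .
\]
Let $0<r\le1/4$, and let $\zeta$ be a Lipschitz function vanishing on
$[0,r]$. Then
\begin{equation}\label{radial}
u(x)=\int_{|x|}^1E\zeta\,d\rho\qquad\text{satisfies}\qquad
\cL u=-\tau E\zeta' .
\end{equation}
Also $u\in W^2_\infty(B_1)$ and $u=0$ on $\partial B_1$. As $u$ is constant
in $B_r$, we may set $b=0$ outside $B_1\setminus B_r$.

Let $0<\ell\le1$ and $S'=e^{-\ell}S$. Take $(\beta,\tau)=(S',K)$ if
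$S'\le S_-$, and $(\beta,\tau)=(S',1)$ if $S'\ge S_+$. Otherwise let
$(\beta,\tau)$ alternate between $(S_-,K)$ and $(S_+,1)$, with period
$\ell$ in $\log|x|$, so that the mean of $\beta^d$ is $(S')^d$.

A phase with the value $\beta$ that fills a fraction $\lambda$ of the
period contributes at most $e^{d\ell}\lambda\,\omega_d(\beta/t)^d$ to
$|\{|b|>t\}|$. Hence $\|b\|_{d,\infty}\le S$. By \eqref{n}, the mean of
$(\beta-d+1)/\tau$ is $1-n(S')$. So $E(\rho)$ is comparable to
$\rho^{1-n(S')}$, uniformly in $\ell$. Choose $\ell$ so small that
$n(S')\le n(S)+1/\log(1/r)$, and let $\zeta=(\log(\rho/r))_+/\log(1/r)$.
Then $u(0)\ge c$, whereas
\[
\|\cL u\|_{L_p(B_1)}^p\le\frac N{(\log(1/r))^p}
\int_r^1\rho^{d-pn(S')}\,\frac{d\rho}\rho\le N(\log(1/r))^{1-p}.
\]
This tends to zero as $r\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{const}}]
Let $\eta=d/p-1$. By \eqref{p0} we can fix $\eta'$ with
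$0<\eta<\eta'<\min\{1,(d-1)/K\}$. Write $c_z=1/\Phi(z)$, so that
$c_0<c_\eta<c_{\eta'}$.

\textbf{Step 1: The lower bound.} Use \eqref{radial} with a constant $\tau$
that attains the minimum in \eqref{Phi}, with $\beta=\xi_\tau(\eta)$, and
with $\zeta=\min\{(\rho/r-1)_+,1\}$. Define $r$ by
$V^d=d\omega_d\beta^d\log(1/r)$, so that $\|b\|_d=V$. By \eqref{id},
$E(\rho)=\rho^{c_\eta\beta^d-\eta}$. If $r\le1/4$, then $u(0)\ge c$ and
\[
\|\cL u\|_{L_p(B_1)}\le Nr^\eta E(r)
=N\exp\big(-c_\eta V^d/(d\omega_d)\big).
\]
If $r>1/4$, then $V\le N$, and we use
$\mathcal N_p(V)\ge\mathcal N_p(0)>0$.

\textbf{Step 2: A covering.} Truncation and mollification do not increase
$\|b\|_d$. So for the upper bound it suffices to prove
\begin{equation}\label{goal}
\sup G_{B_1}f\le Ne^{c_\eta\fm(\bR^d)}\|f\|_p,\qquad f\ge0,
\end{equation}
for smooth $\cL$ with $b$ supported in $B_2$. Let
$\eps_3=\min\{1,\eps_2^d/(d\omega_d)\}$. For $y\in B_1$ let $r(y)$ be the
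largest $r\in\{1,\frac12,\frac14,\dots\}$ with $\fm(B_{4r}(y))\le\eps_3$.
These radii are bounded below, because $b$ is bounded. Vitali's lemma gives
finitely many balls $B_{r_i}(y_i)$, with $r_i=r(y_i)$, that cover $B_1$ and
whose fifths are disjoint.

Let $J_i$ be the function $J$ for the center $y_i$, and put
\[
\Delta_i=c_\eta\fm(\bR^d)+(1-\eta)\log(1/r_i)-J_i(r_i,4).
\]
By \eqref{loc} and \eqref{small},
\[
\sup G_{B_1}f\le N\sum_ir_i^{1-\eta}e^{J_i(r_i,4)}\|f\|_p
=Ne^{c_\eta\fm(\bR^d)}\|f\|_p\sum_ie^{-\Delta_i}.
\]
Thus \eqref{goal} follows once we prove
\begin{equation}\label{deficit}
\Delta_i\ge-N,\qquad\#\{i:\Delta_i\le\Delta\}\le N\Delta^2
\quad\text{for }\Delta\ge1 .
\end{equation}

\textbf{Step 3: The drift around one center.} Fix $i$, and center all balls
in this step at $y_i$. Let $M=1+4/(c_\eta-c_0)$. Call a dyadic
$\rho\in[r_i,4]$ \emph{light} if $\fm(B_{4\rho}\setminus B_\rho)\le M$.
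Both $r_i$ and $4$ are light. For light $\rho\le\rho'$ and
$z\in\{0,\eta,\eta'\}$, Lemma~\ref{JLd} gives
\[
J_i(\rho,\rho')\le(1-z)\log(\rho'/\rho)
+c_z\fm(B_{\rho'}\setminus B_\rho)+N .
\]
Use this with $z$ on $[\rho,\rho']$, and with $\eta$ on $[r_i,\rho]$ and
$[\rho',4]$. By \eqref{sub},
\begin{equation}\label{stab}
\Delta_i+N\ge(z-\eta)\log(\rho'/\rho)
+(c_\eta-c_z)\,\fm(B_{\rho'}\setminus B_\rho).
\end{equation}
The choice $z=\eta$ gives $\Delta_i\ge-N$.

Suppose now that $\Delta_i\le\Delta$, where $\Delta\ge1$. Let $\rho$ and
$\rho'=2^k\rho$ be consecutive light radii, and let
$m'=\fm(B_{\rho'}\setminus B_\rho)$. Summing over the $k-1$ dyadic radii
between them gives $(k-1)M\le2(m'+M)$, that is, $k\le3+2m'/M$. Then
\eqref{stab} with $z=0$ and the choice of $M$ yield $m'\le N\Delta$ and
$k\le N\Delta$. Since $\fm(B_{r_i})\le1$ and $\fm$ vanishes outside $B_4$,
it follows that
\begin{equation}\label{st1}
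\fm(B_{2\rho}(y_i)\setminus B_\rho(y_i))\le N\Delta
\qquad\text{for all }\rho>0.
\end{equation}
Next, given $\rho\in[r_i,4]$, the largest light radius $\rho'\le\rho$
satisfies $\log(\rho/\rho')\le N\Delta$. Applying \eqref{stab} with
$z=\eta'$ to the pair $r_i,\rho'$, we obtain
\begin{equation}\label{st2}
\log(\rho/r_i)\le N\Delta+N\fm(B_\rho(y_i)).
\end{equation}

\textbf{Step 4: Counting.} Suppose that $\Sigma=\{i:\Delta_i\le\Delta\}$
has at least two elements. Let $\rho=|y_k-y_l|\le2$ be the largest distance
between centers with indices in $\Sigma$. Each point of
$B=B_{41\rho}(y_k)$ is at a distance between $\rho/2$ and $42\rho$ from
$y_k$ or from $y_l$. So $\fm(B)\le N\Delta$ by \eqref{st1}.

For $i\in\Sigma$, disjointness gives $r_i\le5\rho$, and \eqref{st2} gives
$r_i\ge e^{-N\Delta}\rho$. Hence $r_i$ takes at most $N\Delta$ values. For
each value, the balls $B_{8r_i}(y_i)$ lie in $B$ and have bounded overlap.
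If the value is less than $1$, each of them has measure $\fm$ greater than
$\eps_3$, so there are at most $N\Delta$ of them. The value $1$ occurs at
most $N$ times. This proves \eqref{deficit}, and with it the theorem.
\end{proof}

\end{document}
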